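\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\avg}{avg}

\begin{document}

\title{First Recurrence Times and Poisson Laws\\ for Local Quantum Spin Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a ring of $2n$ qubits with three-site interactions and independent random couplings, started in a product state which evolves in a subspace of dimension $d=n2^n$. For prime $n$, with high probability, its first recurrence time at accuracy $\eps$ is $\eps^{-\Theta(d)}$ for all $\eps\le 1/2$ simultaneously. This is a recurrence bound for a local non-commuting Hamiltonian which is tight up to a constant factor in the exponent, and it answers in this sense a question of Kotowski and Oszmaniec. Partial revivals of any fixed size are excluded up to time $e^{cd}$ as well. For a two-local system we find the exact intensity of revivals and prove a functional Poisson law in total variation, with a rate. An application to the central spin model is given.
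\end{abstract}

\tableofcontents

\section{Introduction}

A finite closed quantum system returns arbitrarily close to its initial state \cite{BL}. Peres \cite{Peres} argued that the waiting time is typically exponential in the dimension of the Hilbert space, and so doubly exponential in the number of spins. This estimate is widely used in the theory of equilibration \cite{RPA} and of the growth of quantum complexity \cite{BrS}.

Mathematically, one asks when a linear flow on a $d$-dimensional torus first comes back close to the origin. The frequencies are the eigenvalues of the Hamiltonian. The pigeonhole principle gives a return with accuracy $\eps$ within time about $(C/\eps)^d$, see \cite{KO,GS}. Kotowski and Oszmaniec \cite{KO} showed that this bound is attained when the $d$ eigenvalues are independent random variables. They posed the problem of proving a tight recurrence bound for dynamics induced by local non-commuting Hamiltonians.

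The obstacle is a shortage of parameters. A spin chain has $O(\log d)$ couplings, so its frequency vector lies on a manifold of dimension $O(\log d)$ in $\RR^d$. Nevertheless a return must be excluded at each of $e^{cd}$ moments of time. The metric theory of Diophantine approximation on manifolds \cite{KM,BKM} concerns the opposite regime, in which the dimension is fixed and $\eps\to0$.

Our argument has two steps. First, the frequencies are indexed by the vertices of a cube, and each of them can be isolated by varying one coupling in every direction of the cube. This gives a weak polynomial Fourier decay for exponentially many frequencies at once. Second, we freeze these couplings outside a small exceptional set and flip a few other spins, one at a time. The flips produce conditionally independent families of frequencies. They raise the weak estimate to a power which is summable over time.

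For the ring of Definition \ref{def:ring}, with $n$ prime, Theorem \ref{thm:ring} gives
\begin{equation}\label{intro}
\eps^{-cd}\le t_{\rm rec}(\eps)\le \eps^{-4d}\quad\text{for all } 0<\eps\le 1/2,\qquad d=n2^n,
\end{equation}
with probability at least $1-e^{-cn}$. For a register of qubits in a common spin bath, Theorem \ref{thm:poisson} shows that the set of revival times is close in total variation to a Poisson process with an explicit intensity.

These results compare with earlier ones as follows.
\begin{enumerate}
\item The papers \cite{CV,RPA,LPC} treat the \emph{average} spacing of recurrences over an infinite time. In \cite{LPC} it is shown to be doubly exponential for generic local Hamiltonians. Such an average puts no restriction on the first recurrence.
\item The lower bound of \cite{KO} is for the first recurrence, but it uses $d$ independent parameters and a small $\eps$. We use $n$ parameters and also exclude partial revivals.
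\item Doubly exponential recurrence times are known for random local circuits \cite{OKHH}, where new random gates are drawn at every step. Our Hamiltonians do not depend on time.
\item An exponential law for the first return was conjectured in \cite{Mar} for Haar random unitary matrices. We obtain such a law for a two-local Hamiltonian.
\end{enumerate}

Several ingredients are known. The ring is a local version of the model in \cite{ZAES}, and its expansion in Bessel functions goes back to \cite{PS}. High moments of the return amplitude were used for time averages in \cite{RPA}. Removing one exceptional set for each dyadic scale is usual in Diophantine approximation \cite{BKM}. Splitting a total variation error into decorrelation and short returns is standard for hyperbolic maps \cite{CC,BuS}. Our bound for rationally related times is analogous to Rogers' estimates for lattices of high dimension \cite{Rog,Sod}.

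Section \ref{sec:def} describes the models and states the results. Section \ref{sec:tori} contains two general propositions on translations of tori. Theorems \ref{thm:ring} and \ref{thm:poisson} are proved in Sections \ref{sec:ring} and \ref{sec:reg}. Section \ref{sec:app} treats the central spin model.

\section{Definitions and Main Results}\label{sec:def}

The following conventions are used throughout.
\begin{enumerate}
\item $C$ and $c$ are positive constants which may change from line to line. They are absolute unless a subscript or the text says otherwise. The integer $n$ is sufficiently large in terms of all fixed parameters.
\item $e(x)=e^{2\pi i x}$, and $\|x\|$ is the distance from a real number $x$ to $\ZZ$. The symbol $\avg$ denotes the mean over a finite set.
\item $X,Y,Z$ are the Pauli matrices, and $S^\pm=(X\pm iY)/2$.
\item $\varphi$ is Euler's function, and $J_l$ are the Bessel functions.
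\end{enumerate}

\begin{definition}[Recurrence times, see \cite{KO}]
For a Hamiltonian $H$ and a unit vector $\psi$ put
\[A(t):=\langle\psi,e^{-itH}\psi\rangle,\qquad \rho(t):=\sqrt{1-|A(t)|^2}.\]
Thus $A$ is the return amplitude, and $\rho$ is the trace distance to the initial state. Define
\[t_{\rm exit}(\eps):=\inf\{t>0:\rho(t)\ge\eps\},\qquad
t_{\rm rec}(\eps):=\inf\{t>t_{\rm exit}(\eps):\rho(t)\le\eps\}.\]
\end{definition}

\begin{definition}[The ring]\label{def:ring}
Place a qubit at each site and on each link of the cycle $\ZZ/n\ZZ$. Operators on the link $(j,j+1)$ carry a prime. Let $\alpha_1,\dots,\alpha_n$ be independent and uniform on $[-1/2,1/2]$, and let
\[H:=\sum_{j=1}^n\Big(e^{i\alpha_jZ'_j}S^+_{j+1}S^-_j+e^{-i\alpha_jZ'_j}S^+_{j}S^-_{j+1}\Big).\]
In the product state $\psi$, one site spin is up, the other site spins are down, and $X'_j=1$ on all links.
\end{definition}

Each term acts on three adjacent qubits, and neighbouring terms do not commute. The states with exactly one site spin up form an invariant subspace of dimension $d=n2^n$. Put $d_0:=\varphi(n)2^n$. If $n$ is a prime or a prime power, then $d/2\le d_0\le d$.

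\begin{theorem}[Tight bounds for the first recurrence]\label{thm:ring}
The ring has the following properties.
\begin{enumerate}
\item With probability at least $1-e^{-cn}$,
\[\eps^{-cd_0}\le t_{\rm rec}(\eps)\le\eps^{-4d}\quad\text{for all }\eps\in(0,1/2].\]
\item For every $\delta>0$ there is $c_\delta>0$ such that, with probability at least $1-e^{-cn}$,
\[|A(t)-J_0(2t)|\le\delta\quad\text{for all } 0\le t\le \exp(c_\delta d_0).\]
\end{enumerate}
\end{theorem}

\begin{definition}[A register in a spin bath]\label{def:reg}
Take $L$ register qubits and $n$ bath qubits. Let $\Pi_i^\pm$ project the $i$-th bath qubit onto $Z=\pm1$. Let $x_{a,i}^\pm$ be independent and uniform on $[-1,1]$, and put
\[H:=\sum_{a=1}^L\Big(X_a+Z_a\sum_{i=1}^n\big(x_{a,i}^+\Pi_i^++x_{a,i}^-\Pi_i^-\big)\Big).\]
An integer $t\ge1$ is an \emph{$\eps$-revival} if $e^{itH}Oe^{-itH}-O$ has operator norm at most $\eps$ for all $O=\nu_1X_a+\nu_2Y_a+\nu_3Z_a$, where $a\le L$ and $\nu\in\RR^3$ is a unit vector.
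\end{definition}

We identify a set of integers with its counting measure. The total variation distance between laws is denoted by $d_{TV}$.

\begin{theorem}[Functional Poisson law for revivals]\label{thm:poisson}
Fix $\eps\in(0,1/3]$ and $\Lambda>0$. Suppose that $n\log^3n\le L\le n^4$, and put
\[v:=\Big(\frac2\pi\arcsin\frac\eps2\Big)^{L2^n}.\]
Let $\mathcal N$ be the set of $\eps$-revivals in $[1,\Lambda/v]$. Let $\mathcal P$ be the Poisson process on the integers of this interval with mean $v$ at each of them. Then
\[d_{TV}(\mathcal N,\mathcal P)\le C_{\eps,\Lambda}\exp\big(-(L/n)^{1/4}\big).\]
\end{theorem}

\begin{remark}\
\begin{enumerate}
\item The function $J_0(2t)$ is the return amplitude of the infinite chain. By Theorem \ref{thm:ring}, the thermodynamic limit is accurate uniformly up to a doubly exponential time.
\item We do not determine the best constant $c$ in \eqref{intro}. Theorem \ref{thm:poisson} is exact, but it concerns integer times and a Hamiltonian which is two-local without being geometrically local.
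\item In all our models the $Z$-components of the link or bath spins are conserved, and the proofs use this. We do not treat chains in which all local couplings are generic.
\end{enumerate}
\end{remark}

\begin{corollary}[The first revival]
In the setting of Theorem \ref{thm:poisson}, the first $\eps$-revival $t_1$ satisfies
\[\big|\PP(vt_1>s)-e^{-s}\big|\le C_{\eps,\Lambda}\exp\big(-(L/n)^{1/4}\big),\qquad 0\le s\le\Lambda.\]
\end{corollary}

\begin{proof}
The event says that $\mathcal N$ has no point in $[1,s/v]$. For $\mathcal P$ this has probability $e^{-v\lfloor s/v\rfloor}=e^{-s}+O(v)$.
\end{proof}

\section{Translations of High-Dimensional Tori}\label{sec:tori}

\subsection{Absence of Early Returns}

Let $z$ be a random element, and let $y,y_1,\dots,y_L$ be i.i.d.\ and independent of $z$. Let $D\ge2$, and let $\lambda(z,y)\in\RR^D$ be measurable. Put
\[W_t(z,y):=\frac1D\sum_{j=1}^De^{it\lambda_j(z,y)},\qquad
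\overline W_t:=\frac1L\sum_{a=1}^L|W_t(z,y_a)|.\]

\begin{lemma}[Moments]\label{lem:mom}
Write $|D^{-1}\sum_je^{i\theta_j}|^{2m}=\sum_{k\in\ZZ^D}w_ke^{ik\cdot\theta}$. Then $(w_k)$ is a probability vector supported on $|k|_1\le2m$, and $w_0\le(m/D)^m$. If $m=sD$ with $s$ a positive integer, then $w_0\le s^{-D/4}$.
\end{lemma}

\begin{proof}
The vector $(w_k)$ is the law of the difference of two independent multinomial vectors with $m$ trials and $D$ equally likely outcomes. Hence $w_0$ is at most the largest multinomial probability, which is at most $m!D^{-m}$. For $m=sD$, Stirling's formula bounds the largest probability by
\[\frac{(sD)!}{(s!)^DD^{sD}}\le\frac{e\sqrt{sD}}{(2\pi s)^{D/2}}\le s^{-(D-1)/2}\le s^{-D/4}.\qedhere\]
\end{proof}

\begin{proposition}[Amplification]\label{prop:amp}
For every $\delta\in(0,1/4]$ there is $C_\delta$ with the following property. Let $0<\gamma\le1$, $T^\gamma\ge C_\delta$, $\gamma L\ge C_\delta$ and $|\lambda|_\infty\le T$. Suppose that
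\begin{equation}\label{maxdecay}
\E_z\sup_{t\ge T}\big|\E_ye^{itk\cdot\lambda(z,y)}\big|\le T^{-\gamma}\quad\text{for all }k\in\ZZ^D,\ 0<|k|_1\le K.
\end{equation}
\begin{enumerate}
\item If $D\ge\delta^{-4}\log T$ and $K\ge\log T$, then
\[\PP\Big(\sup_{T\le t\le2T}\overline W_t>3\delta\Big)\le2T^{-\gamma/2}.\]
\item If $D\le(\gamma\log T)/25$ and $K\ge2DT^{1/D}$, then
\[\PP\Big(\sup_{T\le t\le2T}\overline W_t>1-\tfrac18T^{-1/D}\Big)\le2T^{-\gamma/2}.\]
\end{enumerate}
\end{proposition}

\begin{proof}
We first choose $m\le K/2$ and $\theta\in(0,1)$ such that, with $w_0$ from Lemma \ref{lem:mom},
\begin{equation}\label{choice}
\theta^{-2m}(w_0+T^{-\gamma/2})\le T^{-\gamma/8}.
\end{equation}
In the first case take $\theta=\delta$ and $m=\lfloor\gamma\log T/(8\log(1/\delta))\rfloor$. Then $w_0\le\delta^{4m}$, and the left side of \eqref{choice} is at most $(\delta^{-2}+1)T^{-\gamma/4}$. In the second case take $s=\lfloor T^{1/D}\rfloor$, $m=sD$ and $\theta=1-1/(2s)$. Then $\theta^{-2m}\le4^D$ and $w_0\le2^DT^{-1/4}$, so the left side is at most $16^DT^{-\gamma/4}$. In both cases \eqref{choice} follows.

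Put
\[\Theta(z):=\sum_{k\ne0}w_k\sup_{t\ge T}\big|\E_ye^{itk\cdot\lambda(z,y)}\big|.\]
By \eqref{maxdecay} and Markov's inequality, $\Theta(z)\le T^{-\gamma/2}$ outside a set of probability at most $T^{-\gamma/2}$. This set does not depend on $t$. Fix $z$ outside it. For every $t\ge T$,
\[\PP_y(|W_t(z,y)|\ge\theta)\le\theta^{-2m}(w_0+\Theta(z))\le T^{-\gamma/8}.\]

Take a grid in $[T,2T]$ with spacing $T^{-2}$. It has at most $2T^3$ points. The $y_a$ are independent, so the probability that at some grid time at least $\delta L$ of the numbers $|W_t(z,y_a)|$ reach $\theta$ is at most
\[2T^3\,2^L\,T^{-\gamma\delta L/8}\le 2T^{3-\gamma\delta L/16}\le T^{-1},\]
provided that $C_\delta$ is large. Outside this event, at all grid times we have $\overline W_t\le2\delta$ in the first case and $\overline W_t\le1-\frac14T^{-1/D}$ in the second. The function $t\mapsto\overline W_t$ is $T$-Lipschitz. Passing from the grid to the whole interval therefore adds at most $1/T\le\min\{\delta,\frac18T^{-1/D}\}$.
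\end{proof}

\begin{lemma}[Averaging]\label{lem:avg}
Let $V^\iota_t\in[0,1]$ be finitely many continuous random processes, with $|A(t)|\le\avg_\iota V^\iota_t$. Let $\theta,\beta\in(0,1)$. If $\PP(\sup_{t\in I}V_t^\iota>\theta)\le\pi_0$ for each $\iota$, then
\[\PP\Big(\sup_{t\in I}|A(t)|>\theta+\beta(1-\theta)\Big)\le\pi_0/\beta.\]
\end{lemma}

\begin{proof}
Apply Markov's inequality to the proportion of indices $\iota$ with $\sup_IV^\iota_t>\theta$.
\end{proof}

\subsection{Functional Poisson Limit Laws}

In this subsection $p\in(0,1/8]$, $\Lambda>0$ and $C_0\ge1$ are fixed, and constants may depend on them.

\begin{assumption}[Independent blocks with weak Fourier decay]\label{ass}
Let $D=2^n$, $\gamma=1/(48n)$ and $n\log^3n\le L\le n^4$. The vectors $\omega^1,\dots,\omega^L$ are independent copies of a random vector $\omega\in\RR^D$ such that
\begin{enumerate}
\item $|\E\,e(k\cdot\omega)|\le n^{C_0}|k|_\infty^{-\gamma}$ for all $k\in\ZZ^D\setminus\{0\}$,
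\item $|\E\,e(\tau\omega_1)|\le1/2$ for all integers $\tau\ge1$.
\end{enumerate}
\end{assumption}

Put $M:=LD$, $v:=p^M$, $N:=\lfloor\Lambda/v\rfloor$ and
\[\mathcal N:=\{1\le t\le N:\ \|t\omega^a_\sigma\|\le p/2\text{ for all }a\le L,\ \sigma\le D\}.\]
Let $q:=\lceil(L/n)^{1/4}\rceil$ and $Q:=M^2$, and define $K$ by $n^{C_0}K^{-\gamma}=n^{-4qD}$. The bounds on $L$ give
\begin{equation}\label{sizes}
q\to\infty,\quad q=O(n^{3/4}),\quad \log Q=O(n),\quad q^2n\log n=o(L),\quad q\log K=o(M).
\end{equation}

Let $\chi$ be the indicator of $\{\|\theta\|\le p/2\}$. Selberg's trigonometric polynomials $\chi^\pm$ have degree at most $Q$ and satisfy
\[\chi^-\le\chi\le\chi^+,\qquad\int_0^1|\chi^\pm-\chi|=\frac1{Q+1},\]
see \cite[Chapter 1]{Mon}. Their Fourier coefficients differ from those of $\chi$ by at most $1/Q$. So the Wiener norms (sums of moduli of the Fourier coefficients) of $\chi^+$ and $\chi^+-\chi^-$ are $O(\log Q)\le n^2$. Put $p_+:=p+1/(Q+1)$.

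Suppose that $t_1,\dots,t_k$ are integers, $k\le q$, and $g_{i,\sigma}$ are trigonometric polynomials of Wiener norm at most $n^2$. Expand $\E\prod_{i,\sigma}g_{i,\sigma}(t_i\omega_\sigma)$ in Fourier modes $(m_{i,\sigma})$. Call a mode \emph{fast} if $|\sum_im_{i,\sigma}t_i|>K$ for some $\sigma$. By Assumption \ref{ass}, all fast modes together contribute at most
\begin{equation}\label{fast}
n^{2qD}n^{C_0}K^{-\gamma}=n^{-2qD}\le p^{qD}4^{-D}.
\end{equation}

\begin{definition}[Free sets]
Let $R\ge1$. A set $\{t_1,\dots,t_k\}$ is \emph{$R$-free} if $|\sum_im_it_i|>RK$ for all $m\in\ZZ^k$ with $0<|m|_\infty\le RQ$. The empty set is $R$-free.
\end{definition}

\begin{lemma}[Decorrelation]\label{lem:free}
If $U\subset\{1,\dots,N\}$ is $1$-free and $|U|=k\le q$, then $\PP(U\subset\mathcal N)=v^k(1+O(q/M))$.
\end{lemma}

\begin{proof}
Consider one block, and let $\theta_l$ run over the $kD$ numbers $t\omega_\sigma$ with $t\in U$. Telescoping gives
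\[0\le\prod_l\chi^+(\theta_l)-\prod_l\chi(\theta_l)\le\sum_l(\chi^+-\chi^-)(\theta_l)\prod_{l'\ne l}\chi^+(\theta_{l'}).\]
All nonzero modes of the trigonometric polynomials here are fast. By \eqref{fast}, $\E\prod_l\chi(\theta_l)=p^{kD}(1+O(qD/Q))$. Now take the $L$-th power.
\end{proof}

\begin{lemma}[Resonances and short returns]\label{lem:res}
For $1\le k\le q$, the sum of $\PP(U\subset\mathcal N)$ over all $k$-element sets $U\subset\{1,\dots,N\}$ which are not $1$-free is at most $e^{-cL}$.
\end{lemma}

\begin{proof}
Let $j_l$ be the largest size of a $(2Q)^l$-free subset of $U$. Since $k>j_0\ge j_1\ge\dots\ge0$, there is $l<k$ with $j_l=j_{l+1}=:j$. Put $R=(2Q)^l$, and choose a $2QR$-free subset $\{t_1,\dots,t_j\}$ of $U$. For every other $t_0\in U$, the set $\{t_0,\dots,t_j\}$ is not $R$-free. So there is a primitive vector $a\in\ZZ^{j+1}$ with
\begin{equation}\label{relation}
a_0>0,\qquad|a|_\infty\le RQ,\qquad\Big|\sum_{i=0}^ja_it_i\Big|\le RK.
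\end{equation}
There are at most $q^2$ pairs $(l,j)$, and at most $N^j\le(1+\Lambda)^qv^{-j}$ choices of $t_1,\dots,t_j$. It is thus enough to fix these data and to bound the sum over the remaining elements by $v^je^{-cL}$. Call $t_0$ \emph{close} if it is within $RK$ of $\{0,t_1,\dots,t_j\}$.

\medskip\noindent\textbf{Case 1: some $t_0\in U$ is not close.}
Then $a$ has an entry of modulus at least $2$, or it has at least three nonzero entries.

Let $m\in\ZZ^{j+1}$ satisfy $|m|_\infty\le Q$ and $m\notin\ZZ a$. The vector $a_0m-m_0a$ is nonzero, its zeroth entry vanishes, and its entries are at most $2RQ^2$ in modulus. Hence
\[2QRK<RQ\Big|\sum_{i=0}^jm_it_i\Big|+QRK,\]
that is, $|\sum_im_it_i|>K$. By \eqref{fast}, the probability that one block returns at all the times $t_0,\dots,t_j$ is at most
\[\Psi^D+p^{qD}4^{-D},\qquad\text{where }\Psi:=\sum_{m\in\ZZ}\prod_{i=0}^j|\widehat{\chi^+}(ma_i)|.\]

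\textbf{Claim:} $\Psi\le0.9\,p^j$.

For $b\ge2$, the function $b^{-1}\sum_{h=0}^{b-1}\chi(\theta+h/b)$ has mean $p$ and is at most $(\lfloor pb\rfloor+1)/b\le2/3$. Hence $\sum_m|\hat\chi(bm)|^2\le2p/3$. Also $\sum|\hat\chi|^2=p$ and $\sum|\hat\chi|^4=\int(\chi*\chi)^2=2p^3/3$, so $\sum|\hat\chi|^3\le\sqrt{2/3}\,p^2$. The same bounds hold for $\chi^+$ up to $o(1)$, because on $[-Q,Q]$ the two sequences of coefficients differ by $O(Q^{-1/2})$ in $\ell^2$.

If some $|a_i|\ge2$, then $a$ has another nonzero entry, since it is primitive. Apply the Cauchy--Schwarz inequality to these two factors. Otherwise three entries equal $\pm1$, and we use the bound for the sum of cubes. Each remaining factor is at most $p_+$. In both cases $\Psi\le(\sqrt{2/3}+o(1))p^j$, which proves the claim.

It follows that $\PP(U\subset\mathcal N)\le0.95^Mv^j$. By \eqref{relation}, each remaining element of $U$ has at most $(3RQ)^q\,3RK$ possible values. By \eqref{sizes} this leaves $e^{o(M)}$ sets $U$. Their total contribution is at most $v^je^{-cM}$.

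\medskip\noindent\textbf{Case 2: all remaining elements are close.}
Let $\tau\in[1,RK]$ be the largest of their distances to $\{0,t_1,\dots,t_j\}$. For a given $\tau$ there are at most $(2q\tau)^q$ sets $U$. If $U\subset\mathcal N$, then $\|\tau\omega_\sigma^a\|\le1/8$ in every block and every coordinate.

The nonnegative function $g(\theta):=\cos^2(\pi\theta)/\cos^2(\pi/8)$ is at least $1$ when $\|\theta\|\le1/8$. Its mean is less than $0.59$, and its Wiener norm is twice its mean. For $s\le D$ put $G_s:=\E\prod_{\sigma\le s}g(\tau\omega_\sigma)$. By Assumption \ref{ass},
\[G_1\le0.89,\qquad G_s\le0.59^s\big(1+2^sn^{C_0}\tau^{-\gamma}\big).\]
In the product $\prod_{\sigma\le s}g(\tau\omega_\sigma)\prod_{i=1}^j\prod_{\sigma\le D}\chi^+(t_i\omega_\sigma)$, every mode which involves some $t_i$ is fast, because $2QRK-\tau\ge K$. Therefore
\[\PP(U\subset\mathcal N)\le\big(p_+^{jD}(G_s+4^{-D})\big)^L\le2v^j(G_s+4^{-D})^L.\]

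If $\tau^{\gamma/2}\le2^{10}n^{C_0}$, then $\log\tau=O(n\log n)$, and we take $s=1$. By \eqref{sizes}, these $\tau$ contribute at most $v^je^{O(qn\log n)}0.9^L\le v^je^{-cL}$.

For the other $\tau$ take $s=\min\{D,\lfloor\frac\gamma2\log_2\tau\rfloor\}\ge10$. Then $G_s+4^{-D}\le3\cdot0.59^s\le2^{-s/2}$, and so
\[(G_s+4^{-D})^L\le2^{-M/2}+\tau^{-\gamma L/8}.\]
Multiply by $(2q\tau)^q\le\tau^{2q}$ and sum over these $\tau\le RK$. The first term gives $e^{o(M)}2^{-M/2}$. The second gives $O(2^{-L})$, since $\gamma L/16\ge2q+2$ and $\tau^{-\gamma L/16}\le2^{-L}$.
\end{proof}

\begin{proposition}[Functional Poisson law]\label{prop:poisson}
Let $\mathcal P$ be the Poisson process on $\{1,\dots,N\}$ with mean $v$ at each point. Under Assumption \ref{ass}, $d_{TV}(\mathcal N,\mathcal P)\le Ce^{-q}$.
\end{proposition}

\begin{proof}
Let the random set $\mathcal B$ contain each $t\le N$ independently with probability $v$. Then $d_{TV}(\mathcal B,\mathcal P)\le Nv^2\le\Lambda v$. Put
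\[\Delta_k:=\sum_{|U|=k}|\PP(U\subset\mathcal N)-v^k|.\]
At most $(3Q)^k3KN^{k-1}$ sets of size $k$ are not $1$-free. Lemmas \ref{lem:free} and \ref{lem:res} therefore give
\[\Delta_k\le C(1+\Lambda)^qq/M+e^{-cL}+e^{o(M)}v,\qquad 1\le k\le q.\]

Let $|V|<q$. By the Bonferroni inequalities,
\[\Big|\PP(\mathcal N=V)-\sum_{U\supset V,\ |U|<q}(-1)^{|U\setminus V|}\PP(U\subset\mathcal N)\Big|\le\sum_{U\supset V,\ |U|=q}\PP(U\subset\mathcal N).\]
Moreover $\PP(|\mathcal N|\ge q)\le\sum_{|U|=q}\PP(U\subset\mathcal N)\le\Lambda^q/q!+\Delta_q$. The same inequalities hold for $\mathcal B$. Summing over $V$, we get
\[2d_{TV}(\mathcal N,\mathcal B)\le2^{q+1}\sum_{k=1}^q\Delta_k+2^{q+2}\frac{\Lambda^q}{q!}.\]
This is $O(e^{-q})$, because $q=O(n^{3/4})$, $M\ge2^n$ and $L\ge n$.
\end{proof}

\section{Proof of Theorem \ref{thm:ring}}\label{sec:ring}

\subsection{The Return Amplitude}

\begin{lemma}\label{lem:A}
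With $j\in\ZZ/n\ZZ$ and $\sigma\in\{\pm1\}^n$,
\begin{equation}\label{amp}
A(t)=\avg_{j,\sigma}\exp\Big(-2it\cos\frac{2\pi j+\sigma\cdot\alpha}n\Big)
=\sum_{l\in\ZZ}(-i)^{ln}J_{ln}(2t)\prod_{k=1}^n\cos(l\alpha_k).
\end{equation}
\end{lemma}

\begin{proof}
The operators $Z_k'$ commute with $H$, and their joint values $\sigma$ are equally likely in the state $\psi$. Fix $\sigma$. On the states with one site spin up, $H=V+V^*$, where $V$ is a cyclic shift with phases and $V^n=e^{i\sigma\cdot\alpha}$. The eigenvalues of $V$ are $e^{i(2\pi j+\sigma\cdot\alpha)/n}$, and all entries of its normalized eigenvectors have modulus $n^{-1/2}$. This gives the first formula. The second follows from $e^{-iz\cos\theta}=\sum_l(-i)^lJ_l(z)e^{il\theta}$.
\end{proof}

\subsection{Short Returns}

\begin{lemma}\label{lem:short}
With probability at least $1-e^{-cn}$, we have $|A(t)-J_0(2t)|\le e^{-cn}$ for all $0\le t\le T_1:=e^{n/100}$.
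\end{lemma}

\begin{proof}
Parseval's identity gives $\sum_lJ_l(z)^2=1$ and $\sum_ll^2J_l(z)^2=z^2/2$. Apply the Cauchy--Schwarz inequality in \eqref{amp}. The terms with $|l|>T_1^3$ contribute at most $CtT_1^{-3/2}\le CT_1^{-1/2}$. The other terms with $l\ne0$ contribute at most $B^{1/2}$, where
\[B:=\sum_{1\le|l|\le T_1^3}\prod_{k=1}^n\cos^2(l\alpha_k)\]
does not depend on $t$. For $l\neq0$ we have $\E\cos^2(l\alpha_k)=\frac12+\frac{\sin l}{2l}<0.93$. Hence $\E B\le2T_1^3\,0.93^n\le2e^{-n/25}$, and Markov's inequality finishes the proof.
\end{proof}

\subsection{Long Returns}

We use van der Corput's lemma \cite[Chapter VIII]{Stein}. On any interval, $|\int e^{itF}|\le C(t\eta)^{-1/2}$ if $|F''|\ge\eta$, and $|\int e^{itF}|\le C(t\eta)^{-1}$ if $F'$ is monotone and $|F'|\ge\eta$.

Choose integers $L,r\ge1$ with $L+r<n$, and $1\le s\le\varphi(n)$. Put $D:=s2^r$ and $x:=(\alpha_{L+1},\dots,\alpha_{L+r})$. Let $\iota=(j_0,\eta)$, where $j_0\in\ZZ/n\ZZ$ and $\eta$ assigns signs to the other $n-r$ links. Define
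\[u:=\sum_{k\notin\{L+1,\dots,L+r\}}\eta_k\alpha_k,\qquad y_a:=-2\eta_a\alpha_a\quad(1\le a\le L),\qquad z:=(u,x),\]
\[\lambda_{j,\sigma}(z,y):=-2\cos\frac{2\pi(j_0+j)+u+y+\sigma\cdot x}n,\qquad0\le j<s,\quad\sigma\in\{\pm1\}^r.\]
Flipping $\eta_a$ changes $u$ to $u+y_a$, and this flip is a bijection on the set of all $\eta$. So \eqref{amp} gives $A(t)=\avg_\iota W^\iota_t(z,y_a)$ for each $a$. Therefore
\begin{equation}\label{dominate}
|A(t)|\le\avg_\iota\overline W^\iota_t.
\end{equation}

The $y_a$ are independent, uniform on $[-1,1]$, and independent of $x$. The sum $u$ contains $\pm\alpha_n$. So, given $x$ and all $y_a$, it has a density bounded by $1$ and supported in $[-n/2,n/2]$. Consequently the law of $(u,x,y_1,\dots,y_L)$ is at most $n$ times the \emph{decoupled law}, in which $u$ is uniform on $[-n/2,n/2]$ and independent of the rest. We apply Proposition \ref{prop:amp} to the decoupled law and multiply the resulting probabilities by $n$.

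\begin{lemma}[Fourier decay for the ring]\label{lem:ringdecay}
For the decoupled law and $k\in\ZZ^D\setminus\{0\}$,
\[\E_z\sup_{t\ge T}\big|\E_ye^{itk\cdot\lambda(z,y)}\big|\le n^{r+2}\,|k|_1^{n/2}\,T^{-1/2}.\]
If $s=1$, the factor $|k|_1^{n/2}$ can be omitted.
\end{lemma}

\begin{proof}
Put $\kappa_\sigma:=\sum_jk_{j,\sigma}e(j/n)$ and $P(x):=\sum_\sigma\kappa_\sigma e^{i\sigma\cdot x/n}$. Then $k\cdot\lambda=-2|P(x)|\cos(\theta_0+y/n)$, where $\theta_0$ does not depend on $y$. Change the variable to $\theta=\theta_0+y/n$, and split the range according to whether $|\sin\theta|$ or $|\cos\theta|$ is larger. Van der Corput's lemma gives
\[\sup_{t\ge T}|\E_ye^{itk\cdot\lambda}|\le Cn\,(T|P(x)|)^{-1/2}.\]

For complex $a,b$ there is $\zeta$ with $|\zeta|=1$ such that
\[|ae^{ix_1/n}+be^{-ix_1/n}|\ge\tfrac12\max\{|a|,|b|\}\,|e^{2ix_1/n}-\zeta|\quad\text{for all }x_1.\]
This follows from $|e^{i\theta}-\zeta|\le2|e^{i\theta}-h\zeta|$, valid for $0\le h\le1$. Hence
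\[\E_{x_1}|ae^{ix_1/n}+be^{-ix_1/n}|^{-1/2}\le C\sqrt n\,\max\{|a|,|b|\}^{-1/2}.\]
Integrating over $x_1,\dots,x_r$ in turn, we obtain $\E|P|^{-1/2}\le n^r|\kappa_\sigma|^{-1/2}$ for every $\sigma$.

Since $s\le\varphi(n)$, the numbers $e(j/n)$, $0\le j<s$, are linearly independent over $\mathbb Q$. So some $\kappa_\sigma$ is a nonzero algebraic integer. It has fewer than $n$ conjugates, each of modulus at most $|k|_1$, and their product has modulus at least $1$. Thus $|\kappa_\sigma|\ge|k|_1^{-n}$. For $s=1$ it is a rational integer, and $|\kappa_\sigma|\ge1$.
\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{thm:ring}}

\subsubsection*{Partial revivals}

Fix $\delta\le1/4$. Put $\gamma=1/4$, $L=\lceil4C_\delta\rceil$ and $b_\delta=\delta^42^{-L-1}$, where $C_\delta$ comes from Proposition \ref{prop:amp}. Let $T$ be a power of $2$ with $T_1/2\le T\le\exp(b_\delta d_0)$, and let $K=\log T$.

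If $\log T\le n^3$, take $s=1$ and the least $r$ with $2^r\ge\delta^{-4}n^3$. Then $n^{r+2}=\exp(O_\delta(\log^2n))\le T^{1/4}$. If $\log T>n^3$, take $s=\varphi(n)$ and $r=n-L-1$. Then $n^{r+2}K^{n/2}\le T^{1/4}$. In both cases $D\ge\delta^{-4}\log T$, and Lemma \ref{lem:ringdecay} gives \eqref{maxdecay}.

By the first part of Proposition \ref{prop:amp}, \eqref{dominate} and Lemma \ref{lem:avg} with $\beta=\delta$,
\[\PP\Big(\sup_{T\le t\le2T}|A(t)|>4\delta\Big)\le2n\delta^{-1}T^{-1/8}.\]
The sum over $T$ is at most $e^{-cn}$. Combine this with Lemma \ref{lem:short} and the classical bound $|J_0(2t)|\le(\pi t)^{-1/2}$. With probability at least $1-e^{-cn}$,
\begin{equation}\label{part2}
|A(t)-J_0(2t)|\le5\delta\quad\text{for all }0\le t\le\exp(b_\delta d_0).
\end{equation}
This proves the second statement, with $c_\delta=b_{\delta/5}$.

\subsubsection*{The lower bound for $t_{\rm rec}$}

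Now fix $\delta=1/25$, and put $b=b_\delta$ and $T_2=\exp(bd_0)$. Take $s=\varphi(n)$ and the largest $r$ with $D=s2^r\le bd_0/200$. Then $L+r<n$ and $D\ge bd_0/400$.

Let $T\ge T_2/2$ be a power of $2$, and let $K=2DT^{1/D}$. We have $D\le(\gamma\log T)/25$ and
\[n^{r+2}K^{n/2}\le n^{n+2}(2D)^{n/2}T^{n/(2D)}\le T^{1/4}.\]
So the second part of Proposition \ref{prop:amp} applies. Use Lemma \ref{lem:avg} with $\beta=1/2$, and sum the probabilities $4nT^{-1/8}$ over all these $T$. With probability at least $1-e^{-cn}$,
\begin{equation}\label{late}
\rho(t)^2\ge1-|A(t)|\ge\tfrac1{16}\,t^{-1/D}\quad\text{for all }t\ge T_2.
\end{equation}

Assume \eqref{part2} and \eqref{late}, and let $\eps\le1/2$. On $[\pi/4,T_2]$ we have $|A(t)|\le2/\pi+1/5<\sqrt3/2$, so $\rho(t)>1/2$. By \eqref{amp}, $|A(t)|^2$ is an average of functions $\cos(\mu t)$ with $|\mu|\le4$, not all constant. So $\rho$ is strictly increasing on $[0,\pi/4]$.

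It follows that $t_{\rm exit}(\eps)<\pi/4$, and that every later $t$ with $\rho(t)\le\eps$ satisfies
\[t\ge\max\{T_2,(16\eps^2)^{-D}\}\ge\eps^{-cd_0}.\]
For the last inequality, use the second entry of the maximum when $\eps\le1/16$ and the first one otherwise.

\subsubsection*{The upper bound for $t_{\rm rec}$}

This is the usual argument, cf.\ \cite{KO,GS}. Let $m=\lceil2\pi/\eps\rceil\le\eps^{-4}$. By Dirichlet's theorem there is an integer $1\le t\le m^d$ such that $\|tE/(2\pi)\|\le1/m$ for all $d$ eigenvalues $E$ in \eqref{amp}. Then $\rho(t)\le|e^{-itH}\psi-\psi|\le\eps$, and $t>\pi/4>t_{\rm exit}(\eps)$. Theorem \ref{thm:ring} is proved. \qed

\section{Proof of Theorem \ref{thm:poisson}}\label{sec:reg}

Put $f(b):=\sqrt{1+b^2}$. Let $1\le r\le n$, and let $x_i^\pm$, $1\le i\le r$, be independent and uniform on $[-1,1]$. For a real number $u$ and $\sigma\in\{\pm\}^r$ put
\[b_\sigma:=u+\sum_{i=1}^rx_i^{\sigma_i}.\]
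We estimate the Fourier transform of the joint law of the $2^r$ numbers $f(b_\sigma)$.

\subsection{Sublevel Sets}

The function $f''(z)=(1+z^2)^{-3/2}$ is holomorphic and bounded by $2$ for $|\operatorname{Im}z|\le1/2$. So on the real line
\begin{equation}\label{fupper}
|f^{(k+2)}|\le2^{k+1}k!,\qquad k\ge0.
\end{equation}
By induction on $r$,
\begin{equation}\label{flower}
f^{(r+2)}(b)=Q_r(b)(1+b^2)^{-r-3/2},
\end{equation}
where $Q_r$ is a polynomial of degree $r$ with leading coefficient $(-1)^r(r+2)!/2$.

We also need the inequality of Brudnyi and Ganzburg \cite{BG}. If $P$ is a real polynomial of degree at most $k$ on a convex body $V\subset\RR^r$, and $E\subset V$ has positive measure, then
\begin{equation}\label{remez}
\sup_V|P|\le\big(4r|V|/|E|\big)^k\sup_E|P|.
\end{equation}

\begin{lemma}[Sublevel sets]\label{lem:sub}
Let $|u|\le n$, let $\xi$ be a real vector with $|\xi|_\infty=1$, and put $G:=\sum_\sigma\xi_\sigma f''(b_\sigma)$. Then $\PP(|G|\le\eta)\le n^C\eta^{1/(8r)}$ for all $\eta>0$.
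\end{lemma}

\begin{proof}
By symmetry we may assume that $|\xi_\sigma|=1$ for $\sigma=(+,\dots,+)$. We may also assume that $\eta^{1/(8r)}\le n^{-C_1}$ with a large absolute constant $C_1$, since otherwise there is nothing to prove. Fix $x^-$, and regard $G$ as a function of $z=x^+\in[-1,1]^r$. Only one term of $G$ depends on all the $z_i$. Hence
\begin{equation}\label{mixed}
\partial_1\cdots\partial_rG=\pm f^{(r+2)}(u+z_1+\dots+z_r).
\end{equation}

Divide $[-1,1]^r$ into equal cubes of side $h$, where $h\le\eta^{1/(4r)}\le2h$. Discard a cube if, at one of its points, $u+\sum z_i$ is within $h$ of the real part of a zero of $Q_r$. The density of $\sum z_i$ is at most $1/2$. So the discarded cubes have total probability at most $r(r+1)h$.

Let $V$ be a remaining cube. By \eqref{flower}, the function \eqref{mixed} has constant sign on $V$ and modulus at least $h^r(1+4n^2)^{-r-3/2}$. Its integral over $V$ is an alternating sum of the values of $G$ at the $2^r$ vertices. Also, \eqref{fupper} shows that the Taylor polynomial $P$ of $G$ of degree $4r-1$ at a vertex satisfies $|G-P|\le2^{5r+1}(rh)^{4r}$ on $V$. So for an absolute constant $C_2$,
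\[\sup_V|G|\ge(h/n^{C_2})^{2r},\qquad\eta+\sup_V|G-P|\le(n^{C_2}h)^{4r}.\]
If $C_1$ is large enough, then $\sup_V|P|\ge\frac12(h/n^{C_2})^{2r}$. On the set $E:=V\cap\{|G|\le\eta\}$ we have $|P|\le(n^{C_2}h)^{4r}$. Now \eqref{remez} with $k=4r$ gives $|E|/|V|\le n^Ch^{1/2}$. It remains to sum over the cubes and to integrate over $x^-$.
\end{proof}

\subsection{Oscillatory Integrals}

\begin{lemma}[Fourier decay]\label{lem:osc}
Let $|u|\le n-1$, $T\ge1$ and $|\xi|_\infty\ge1$. Let $y$ be uniform on $[-1,1]$ and independent of $x$. Then
\begin{align}
\E_x\sup_{t\ge T}\Big|\E_y\exp\Big(it\sum_\sigma\xi_\sigma f(b_\sigma+y)\Big)\Big|&\le n^CT^{-1/(48r)},\label{osc1}\\
\Big|\E_x\exp\Big(i\sum_\sigma\xi_\sigma f(b_\sigma)\Big)\Big|&\le n^C|\xi|_\infty^{-1/(48r)}.\label{osc2}
\end{align}
Moreover, for every bounded interval $I$ and every $t\ge1$,
\begin{equation}\label{osc3}
\Big|\int_Ie^{itf(b)}\,db\Big|\le Ct^{-1/2}.
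\end{equation}
\end{lemma}

\begin{proof}
For \eqref{osc1} we may rescale $t$ and assume that $|\xi|_\infty=1$. We may also assume that $T^{1/(48r)}\ge2$. Put $F(y):=\sum_\sigma\xi_\sigma f(b_\sigma+y)$ and $\eta:=T^{-1/6}$. By \eqref{fupper}, $|F'''|\le2^{r+2}$.

An interval $I$ of length at most $2$ can be cut into at most $2^{r+4}/\eta$ pieces, on each of which $F''$ varies by at most $\eta$. On each piece either $|F''|\ge\eta$ throughout or $|F''|\le2\eta$ throughout. By van der Corput's lemma,
\begin{equation}\label{line}
\sup_{t\ge T}\Big|\int_Ie^{itF}\,dy\Big|\le|\{y\in I:|F''(y)|\le2\eta\}|+C2^rT^{-1/4}.
\end{equation}
The last term is at most $CT^{-1/48}$, because $2^r\le T^{1/48}$. Take $I=[-1,1]$, integrate over $x$, and apply Lemma \ref{lem:sub} with $u+y$ in place of $u$. This proves \eqref{osc1}.

For \eqref{osc2}, normalize $\xi$ and let $t=T$ be its original norm. Adding the same number $y$ to $x_1^+$ and $x_1^-$ adds $y$ to every $b_\sigma$. So \eqref{line} applies on every diagonal segment of the square in which $(x_1^+,x_1^-)$ varies. Integrating over the segments and the other variables, we get the bound $C\,\PP(|G|\le2\eta)+CT^{-1/48}$. Lemma \ref{lem:sub} now gives \eqref{osc2}.

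Finally, $f'$ is monotone, $f''\ge c$ on $[-1,1]$, and $|f'|\ge c$ elsewhere. So \eqref{osc3} follows from van der Corput's lemma.
\end{proof}

\subsection{Conclusion of the Proof of Theorem \ref{thm:poisson}}

The bath configuration $\sigma\in\{\pm\}^n$ is conserved. Given $\sigma$, the qubit $a$ evolves under $X_a+b^a_\sigma Z_a$, where $b_\sigma^a=\sum_ix_{a,i}^{\sigma_i}$. In time $t$ its spin is rotated through the angle $2tf(b_\sigma^a)$. So the supremum of the operator norms in Definition \ref{def:reg} equals
\[\max_{a,\sigma}2|\sin(tf(b_\sigma^a))|.\]
Put $\omega^a_\sigma:=f(b_\sigma^a)/\pi$ and $p:=\frac2\pi\arcsin\frac\eps2<\frac18$. Then $t$ is an $\eps$-revival exactly when $\|t\omega_\sigma^a\|\le p/2$ for all $a$ and $\sigma$.

The blocks $\omega^a$ are i.i.d. The first condition of Assumption \ref{ass} is \eqref{osc2} with $u=0$, $r=n$ and $\xi=2k$. For the second one, note that the density of a sum of $n$ independent uniform variables on $[-1,1]$ is even, unimodal and at most $Cn^{-1/2}$. It is therefore a mixture of indicators of intervals, with total weight at most $Cn^{-1/2}$. By \eqref{osc3}, $|\E\,e(\tau\omega_\sigma^a)|\le Cn^{-1/2}\le1/2$ for $\tau\ge1$. Theorem \ref{thm:poisson} now follows from Proposition \ref{prop:poisson}. \qed

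\section{Application to the Central Spin Model}\label{sec:app}

Consider one qubit in a transverse field, coupled to $n$ bath spins \cite{Zur,CPZ}:
\[H:=X_0+Z_0\sum_{k=1}^n\alpha_kZ_k.\]
Here the $\alpha_k$ are independent and uniform on $[-1/2,1/2]$. Let $\psi$ be the product state with $Y_0=1$ and $X_k=1$ for $k\ge1$. Then
\[A(t)=\avg_{\eta\in\{\pm1\}^n}\cos\big(tf(\eta\cdot\alpha)\big),\]
and the expectation of $Y_0$ at time $t$ equals $A(2t)$.

Without the term $X_0$ the amplitude is $\prod_k\cos(t\alpha_k)$. By Dirichlet's theorem it then revives, to any fixed accuracy, within time $e^{O(n\log n)}$. A field acting on this single spin makes the time doubly exponential.

\begin{corollary}[Recoherence time]
For every $\delta>0$ there are $t_\delta,c_\delta>0$ such that, with probability tending to $1$ as $n\to\infty$,
\[|A(t)|\le\delta\quad\text{for all }t_\delta\le t\le\exp(2^{c_\delta n}).\]
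\end{corollary}

\begin{proof}
It is enough to obtain the bound $4\delta$ for $\delta\le1/4$. Let $L=\lfloor n/2\rfloor$ and $0\le r\le n/8$. For $\eta\in\{\pm1\}^n$ put $u:=\eta\cdot\alpha$. Let $y_1,\dots,y_L,x_1^+,x_1^-,\dots,x_r^+,x_r^-$ be the first $L+2r$ of the numbers $-2\eta_k\alpha_k$.

Then $b_\sigma+y_a=\eta'\cdot\alpha$, where $\eta'$ is obtained from $\eta$ by flipping $r+1$ prescribed signs. Put $z=(u,x)$ and $\lambda_\sigma(z,y):=f(b_\sigma+y)$. We get
\[A(t)=\operatorname{Re}\avg_\eta\frac1L\sum_{a=1}^LW_t^\eta(z,y_a).\]
As in Section \ref{sec:ring}, we may take $u$ uniform on $[-n/2,n/2]$ and independent of the rest, at the cost of a factor $n$ in probabilities.

First let $r=0$ and $t\le T_1:=e^{\delta^2n/20}$. By \eqref{osc3}, $|\E_ye^{itf(u+y)}|\le\delta$ for $t\ge t_\delta$ and all $u$. Hoeffding's inequality gives
\[\PP\Big(\Big|\frac1L\sum_{a=1}^Le^{itf(u+y_a)}\Big|>2\delta\Big)\le4e^{-\delta^2L/4}.\]
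This average is $n$-Lipschitz in $t$. Take a union bound over a grid of spacing $\delta/n$, and apply Lemma \ref{lem:avg} with $\beta=\delta$. With probability tending to $1$, we have $|A|\le4\delta$ on $[t_\delta,T_1]$.

Now let $T=2^l\ge T_1/2$. Put $r=\lceil\log_2(\delta^{-4}\log T)\rceil$, $D=2^r$ and $\gamma=1/(96r)$. There is $a_\delta>0$ such that $l\ge a_\delta n$ and $\gamma\log T\ge a_\delta l/\log l$. Thus $T^\gamma$ exceeds any fixed power of $n$, and \eqref{osc1} implies \eqref{maxdecay}. The conditions $r\le n/8$ and $\gamma L\ge C_\delta$ hold as long as $\log T\le2^{c_\delta n}$, with $c_\delta$ small enough. By Proposition \ref{prop:amp} and Lemma \ref{lem:avg},
\[\PP\Big(\sup_{T\le t\le2T}|A(t)|>4\delta\Big)\le2n\delta^{-1}\exp\Big(-\frac{a_\delta l}{2\log l}\Big).\]
The sum of the right sides over $l\ge a_\delta n$ tends to zero.
\end{proof}

\end{document}
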